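\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[The periodicity operator]{The periodicity operator over the cyclic homology of a group algebra: quasi-isometries and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two quasi-isometric torsion-free groups of type $F_\infty$, exactly one of which satisfies the generalized Burghelea conjecture. This answers a question of Engel and Marcinkowski. We also prove the conjecture for all linear groups, with a sharp bound on the nilpotency of the periodicity operator, and we give finitely presented amenable counterexamples.
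\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero and $G$ a group. By a theorem of Burghelea (\cite{Bur}), the cyclic homology of $kG$ splits into components indexed by the conjugacy classes of $G$. The component of an element $g$ of infinite order is
$$HC_*(kG)_g\simeq H_*(C_G(g)/\gen g,k),$$
where $C_G(g)$ denotes the centralizer of $g$. Connes' periodicity operator $S$ makes it an inverse system. One says that $G$ satisfies the \emph{generalized Burghelea conjecture} if the limit of this system is zero for every such $g$. Burghelea conjectured this for groups with a finite classifying space, and he showed that it can fail for other groups. One would therefore like to know which groups satisfy it.

Eckmann proved it for several classes of groups of finite rational homological dimension, among them those which are linear in characteristic zero (\cite{Eck}). Ji treated hyperbolic and arithmetic groups (\cite{Ji}). Further classes are due to Chadha and Passi (\cite{CP}), to Emmanouil (\cite{Emm}), and to Engel and Marcinkowski (\cite{EM}). In the other direction, Dranishnikov and Hull found a finitely generated counterexample (\cite{DH}). Engel and Marcinkowski then gave one of type $F_\infty$, and a finitely generated one with finite decomposition complexity. In the last remark of \cite[Section 3.1]{EM} they ask whether the validity of the conjecture is invariant under quasi-isometries.

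The first aim of this paper is to show that it is not. We construct two torsion-free groups of type $F_\infty$ which are bi-Lipschitz equivalent. For the first one, $S$ is zero on every component of infinite order. For the second one, the conjecture fails (Theorem \ref{qi}). The groups are central extensions of the same wreath product. Infinitely many coordinates contribute to the Euler class, but a generator changes at most one coordinate, so that the word metric sees only a bounded part of the cocycle. The last point rests on an observation of Gersten (\cite{Ger}) and of Neumann and Reeves (\cite{NR}).

The second aim is to remove the hypotheses on the dimension and on the characteristic from Eckmann's theorem on linear groups. For any field $K$, any $n\geq 2$ and any subgroup of $GL_n(K)$, we prove that $S^{n-1}=0$ on all components of infinite order, and that the exponent $n-1$ is optimal (Theorem \ref{linear}). This covers groups such as $GL_n(\mathbb C)$ and $SL_n(\Z[t])$. The difficulty is that $C_G(g)/\gen g$ may have infinite homological dimension. In place of a dimension argument we use a trace identity for matrices with anticommuting entries.

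We do not settle Burghelea's original conjecture on groups with a finite classifying space. All our counterexamples have infinite homological dimension.

\medskip
The plan of the paper is the following. Section 2 collects the facts on cyclic homology that we use. In Section 3 we give criteria for the vanishing and the non-vanishing of the limit, and we deduce that the conjecture is invariant under commensurability.

In Section 4 we construct the central extensions, and in Section 5 we obtain the quasi-isometric pair from them. Linear groups are the subject of Section 6.

In the last section we apply the construction to Houghton's groups. This gives, for every $m$, an elementary amenable counterexample of type $F_m$.

\section{Reminder on cyclic homology}

Our general references are \cite{Bro} for group cohomology and \cite{Lod} for cyclic homology. The field $k$ always has characteristic zero.

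By a \emph{central pair} $(C,z)$ we mean a group $C$ with a central element $z$ of infinite order. Put $N=C/\gen z$ and choose a set-theoretic section $s:N\to C$ with $s(1)=1$. The equation
\begin{equation}\label{cocycle}
s(a)s(b)=z^{\omega(a,b)}s(ab)\qquad(a,b\in N)
\end{equation}
defines a normalized integral $2$-cocycle $\omega$. Its class $e(C,z)\in H^2(N,k)$ is the \emph{Euler class} of the pair. Since $H^*(N,k)=\Hom_\Q(H_*(N,\Q),k)$, the vanishing of a given power of this class does not depend on $k$. If $D$ is a subgroup of $C$ containing $z$, then $e(C,z)$ restricts to $e(D,z)$.

For $g\in G$ of infinite order we write $N_g=C_G(g)/\gen g$ and $e_g=e(C_G(g),g)$. The complex computing $HC_*(kG)$ is a direct sum of subcomplexes indexed by the conjugacy classes, and $S$ respects this decomposition. Burghelea's theorem (\cite{Bur}, see also \cite[Section 7.4]{Lod}) describes the summands as follows.
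\begin{itemize}
\item If $g$ has finite order, then $HC_n(kG)_g\simeq\bigoplus_{i\geq0}H_{n-2i}(C_G(g),k)$, and $S$ forgets the summand $i=0$.
\item If $g$ has infinite order, then $HC_n(kG)_g\simeq H_n(N_g,k)$, and $S$ is the cap product with $e_g$.
\end{itemize}
In the second case we put, for $*\in\{0,1\}$,
$$T_*(g)=\varprojlim\bigl(\cdots\xrightarrow{\,e_g\cap\,}H_{*+4}(N_g,k)\xrightarrow{\,e_g\cap\,}H_{*+2}(N_g,k)\xrightarrow{\,e_g\cap\,}H_*(N_g,k)\bigr).$$

\begin{Def}
The group $G$ has \emph{property} (B) if it satisfies the generalized Burghelea conjecture, that is, if $T_0(g)=T_1(g)=0$ for every $g\in G$ of infinite order.
\end{Def}

The following standard fact allows us to replace an element by a power.

\begin{Lem}\label{power}
Let $(C,z)$ be a central pair and $m\geq1$. The projection $\pi:C/\gen{z^m}\to C/\gen z$ induces isomorphisms in homology and cohomology with coefficients in $k$, and $\pi^*e(C,z)=m\,e(C,z^m)$.
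\end{Lem}

\begin{proof}
The kernel of $\pi$ is finite, which gives the first assertion. The identity of $C$ is a morphism between the two central extensions. It covers $\pi$, and it restricts to the inclusion $\gen{z^m}\to\gen z$, which is multiplication by $m$ on $\Z$. This gives the second assertion.
\end{proof}

\section{How to decide whether the limit vanishes?}

We begin with a familiar sufficient condition for vanishing.

\begin{Lem}\label{character}
Let $(C,z)$ be a central pair. If some homomorphism from $C$ to an abelian group maps $z$ to an element of infinite order, then $e(C,z)=0$.
\end{Lem}

\begin{proof}
As $\Q$ is divisible, there is a homomorphism $\chi:C\to\Q$ with $\chi(z)=1$. Applying it to \eqref{cocycle} gives $\omega(a,b)=\chi(s(a))+\chi(s(b))-\chi(s(ab))$. So $\omega$ is a coboundary over $\Q$.
\end{proof}

To show that the limit is nonzero we need compatible homology classes in all even degrees.

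\begin{Def}
A \emph{tower} for a central pair $(C,z)$ is a sequence $x_j\in H_{2j}(C/\gen z,k)$, $j\geq0$, with $x_0=1$ and $e(C,z)\cap x_{j+1}=x_j$ for all $j$.
\end{Def}

\begin{Lem}\label{tower}
Let $g\in G$ have infinite order. Then $T_0(g)\oplus T_1(g)\neq0$ if and only if $(C_G(g),g)$ has a tower.
\end{Lem}

\begin{proof}
A tower is a nonzero element of $T_0(g)$. Conversely, a nonzero element of $T_0(g)$ or $T_1(g)$ gives an integer $d$ and compatible classes $y_{d+2j}\in H_{d+2j}(N_g,k)$ with $y_d\neq0$. Choose $c\in H^d(N_g,k)$ with $c\cap y_d=1$. Since $e_g$ has even degree, it commutes with $c$. Hence the classes $x_j=c\cap y_{d+2j}$ form a tower.
\end{proof}

\begin{Prop}\label{comm}
Let $H$ be a subgroup of $G$. If $G$ has property {\rm(B)}, then so has $H$. The converse holds if $H$ has finite index. In particular, property {\rm(B)} is invariant under commensurability.
\end{Prop}

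\begin{proof}
By naturality of the cap product, a tower for $(D,z)$ maps to a tower for $(C,z)$ whenever $z\in D\leq C$. Together with Lemma \ref{tower}, this proves the first assertion.

Suppose that $H$ has finite index and that $(x_j)$ is a tower for $(C,g)$, where $C=C_G(g)$. Choose $m\geq1$ with $g^m\in H$. By Lemma \ref{power}, the classes $m^j\pi_*^{-1}(x_j)$ form a tower for $(C,g^m)$. Put $D=C\cap H$. The transfer
$$H_*(C/\gen{g^m},k)\longrightarrow H_*(D/\gen{g^m},k)$$
commutes with the cap products by the Euler classes, and it sends $1$ to $[C:D]$. Dividing by this index we obtain a tower for $(D,g^m)$, and hence one for $(C_H(g^m),g^m)$. So $H$ does not have property (B).
\end{proof}

\section{The construction of the central extensions}\label{construction}

In this section we fix a group $H$ acting on an infinite set $X$, a group $\Lambda$, and a normalized $2$-cocycle $c:\Lambda\times\Lambda\to\Z$ whose class $[c]\in H^2(\Lambda,k)$ is nonzero. Let $L$ be the group of finitely supported functions $X\to\Lambda$. The group $H$ acts on $L$ by $(h\cdot f)(x)=f(h^{-1}x)$, and
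$$W=\Lambda\wr_XH=L\rtimes H$$
is the permutational wreath product. As in the earlier counterexamples (\cite{Bur}, \cite[Section 5]{EM}), the aim is to produce a central element whose Euler class has a tower.

\medskip
\emph{The first step.} The formula $c_L(f,f')=\sum_{x\in X}c(f(x),f'(x))$ is a finite sum, because $c$ is normalized. It defines an $H$-invariant normalized $2$-cocycle on $L$. So $H$ acts on the corresponding central extension $\widetilde L$ of $L$ by $\Z$, and we put
$$E=E(\Lambda,c,H,X)=\widetilde L\rtimes H.$$
Explicitly, $E$ is the set $\Z\times W$ with the product
$$(m,w)(m',w')=(m+m'+\omega(w,w'),\,ww'),$$
where
\begin{equation}\label{omega}
\omega\bigl((f,h),(f',h')\bigr)=\sum_{x\in X}c\bigl(f(x),f'(h^{-1}x)\bigr).
\end{equation}
The element $z=(1,1_W)$ is central of infinite order, $E/\gen z=W$, and $e=e(E,z)$ is the class of $\omega$.

\medskip
\emph{The second step.} Choose $\sigma\in H_2(\Lambda,k)$ with $[c]\cap\sigma=1$. For a finite subset $I\subset X$, take the cross product of $|I|$ copies of $\sigma$ in the homology of $\Lambda^I\leq W$. Let $\sigma_I\in H_{2|I|}(W,k)$ be its image. The order of the factors is irrelevant, because they have even degree, and $\sigma_\emptyset=1$.

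By \eqref{omega}, the restriction of $e$ to $\Lambda^I$ is $\sum_{x\in I}\mathrm{pr}_x^*[c]$. The compatibility of cap and cross products therefore gives
\begin{equation}\label{cap}
e\cap\sigma_I=\sum_{x\in I}\sigma_{I\setminus\{x\}}.
\end{equation}

\medskip
\emph{The third step.} Let $A_j$ be the $k$-vector space with a basis of symbols $[I]$, where $I$ runs over the $j$-element subsets of $X$. Define
$$D:A_{j+1}\longrightarrow A_j,\qquad D[I]=\sum_{x\in I}[I\setminus\{x\}],$$
and let $D=0$ on $A_0$. We claim that $D:A_{j+1}\to A_j$ is surjective for all $j\geq0$.

For disjoint $I$ and $J$ write $[I][J]=[I\cup J]$. The operator $D$ satisfies the Leibniz rule for such products. Let $|I|=j$. As $X$ is infinite, we can choose a set $J$ of $j+1$ elements disjoint from $I$. Put
$$v_i=\frac{1}{(j+1)!}\,D^{\,j+1-i}[J]\in A_i\qquad(0\leq i\leq j+1).$$
Then $v_0=[\emptyset]$ and $Dv_{i+1}=v_i$. The element $y=\sum_{i=0}^j(-1)^i(D^i[I])\,v_{i+1}$ lies in $A_{j+1}$, and
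$$Dy=\sum_{i=0}^j(-1)^i\bigl((D^i[I])\,v_i+(D^{i+1}[I])\,v_{i+1}\bigr)=[I],$$
since the sum telescopes and $D^{j+1}[I]=0$. This proves the claim.

\medskip
The three steps together yield the following result.

\begin{Thm}\label{fail}
The central pair $(E,z)$ has a tower. In particular $T_0(z)\neq0$, and $E$ does not have property {\rm(B)}.
\end{Thm}

\begin{proof}
By the third step we can choose recursively $a_j\in A_j$ with $a_0=[\emptyset]$ and $Da_{j+1}=a_j$. By \eqref{cap}, the linear map $[I]\mapsto\sigma_I$ takes this sequence to a tower.
\end{proof}

\section{Two quasi-isometric groups}

We now choose the data of Section \ref{construction}.

Let $\Lambda\leq PSL_2(\R)$ be the fundamental group of a closed oriented hyperbolic surface of genus two. It is torsion-free, and the centralizer of each nontrivial element is infinite cyclic. It acts on the circle at infinity, which we identify with $\R/\Z$. For $a\in\Lambda$, let $\tilde a$ be the lift of $a$ to a homeomorphism of $\R$ with $\tilde a(0)\in[0,1)$. Define $c$ by
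$$\tilde a\circ\tilde b=\widetilde{ab}+c(a,b).$$
This is the usual normalized Euler cocycle. Since $\tilde a(\tilde b(0))\in[0,2)$, it takes only the values $0$ and $1$. Its class evaluates to $\pm2$ on the fundamental class, this being the Euler number of the unit tangent bundle. So $[c]\neq0$.

Let $H$ be Thompson's group $F$. It consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many dyadic breakpoints and with slopes powers of $2$. Let $X=\Z[\frac12]\cap(0,1)$. The group $F$ is torsion-free and of type $F_\infty$ (\cite{BG}). It acts transitively on the strictly increasing $i$-tuples of $X$, with stabilizers isomorphic to $F^{i+1}$ (see \cite{CFP} and \cite{KM}).

For the finiteness properties we use the following result.

\begin{Thm}[Bartholdi, Cornulier and Kochloukova {\cite[Theorem B]{BCK}}]\label{bck}
Let $\Lambda$ and $H$ be groups of type $F_m$, where $\Lambda$ has infinite abelianization, and let $X$ be a nonempty $H$-set. Suppose that, for $1\leq i\leq m$, the group $H$ has finitely many orbits on $X^i$, with stabilizers of type $FP_{m-i}$. Then $\Lambda\wr_XH$ is of type $F_m$.
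\end{Thm}

Put $W=\Lambda\wr_XF$ and $E=E(\Lambda,c,F,X)$. We compare $E$ with the trivial extension $\Z\times W$, first metrically and then homologically.

\begin{Lem}\label{lip}
The groups $E$ and $\Z\times W$ have finite generating sets for which the identity map of the set $\Z\times W$ is $2$-bi-Lipschitz.
\end{Lem}

\begin{proof}
Fix $x_0\in X$. Let $\mathcal S$ be the union of a finite generating set of $F$ and a finite generating set of the copy of $\Lambda$ at $x_0$. It generates $W$, because $F$ is transitive on $X$. So $z$ and the elements $(0,s)$, $s\in\mathcal S$, generate both $E$ and $\Z\times W$.

Let $w=(f,h)\in W$ and $s\in\mathcal S$. By \eqref{omega}, we have $\omega(w,s)=0$ if $s\in F$, and $\omega(w,s)=c(f(hx_0),s)$ otherwise. Thus $\omega(w,s)\in\{0,1\}$.

The edges labelled $z$ are the same in the two Cayley graphs. The edge labelled $(0,s)$ starting at $(m,w)$ ends at $(m,ws)$ in one graph and at $(m+\omega(w,s),ws)$ in the other. Hence the endpoints of an edge of either graph are at distance at most $2$ in the other graph.
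\end{proof}

\begin{Lem}\label{zero}
We have $e_g=0$ for every nontrivial element $g$ of $\Z\times W$.
\end{Lem}

\begin{proof}
By Lemma \ref{character}, it suffices to find a homomorphism from the centralizer of $g$ to $\Z$ which is nonzero on $g$. If the first coordinate of $g$ is nonzero, we take the first projection. Otherwise $g=(f,h)\in W$, and it suffices to define the homomorphism on $C_W(g)$.

\textbf{Case 1.} $h\neq1$. Let $t\in[0,1)$ be the infimum of the set of points moved by $h$. An element of $C_F(h)$ preserves this set, and so it fixes $t$. Hence the logarithm to base $2$ of the right derivative at $t$ is a homomorphism $C_F(h)\to\Z$. On a small interval $[t,t+\varepsilon]$ the map $h$ is affine, fixes $t$, and is not the identity. So the homomorphism is nonzero on $h$. We compose it with the projection $C_W(g)\to C_F(h)$.

\textbf{Case 2.} $h=1$. The support of $f$ is then a nonempty finite subset of $X$. Choose a point $x$ in it. If $(f',h')$ centralizes $g$, then
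$$f'\,(h'\cdot f)\,f'^{-1}=f.$$
So $h'$ preserves the support of $f$. Being increasing, it fixes this finite set pointwise. Consequently $(f',h')\mapsto f'(x)$ is a homomorphism on $C_W(g)$, and the displayed equation shows that its values lie in $C_\Lambda(f(x))\simeq\Z$. It maps $g$ to $f(x)\neq1$.
\end{proof}

We can now answer the question of Engel and Marcinkowski.

\begin{Thm}\label{qi}
The groups $\Z\times W$ and $E$ are torsion-free, of type $F_\infty$, and bi-Lipschitz equivalent. For $\Z\times W$, the periodicity operator is zero on every component of infinite order, whereas $E$ does not have property {\rm(B)}. In particular, the validity of the generalized Burghelea conjecture is not a quasi-isometry invariant.
\end{Thm}

\begin{proof}
The groups $\Z$, $L$ and $F$ are torsion-free, and so are their extensions. By Theorem \ref{bck}, the group $W$ is of type $F_\infty$. Hence so is every extension of $W$ with kernel $\Z$. The remaining assertions are Lemma \ref{lip}, Lemma \ref{zero} and Theorem \ref{fail}.
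\end{proof}

\begin{Rem}
$(a)$ The cocycle $\omega$ is unbounded, but $\omega(-,s)$ is bounded for each generator $s$. That such \emph{weakly bounded} cocycles give quasi-isometrically trivial extensions was observed by Neumann and Reeves (\cite{NR}, see also \cite{FS}), extending Gersten's result for bounded cocycles (\cite{Ger}). Lemma \ref{lip} is an explicit instance of this.

\medskip
$(b)$ The formulae also make sense for $H=1$ and a finite set $X$ of $d$ elements. They give a central extension of $\Lambda^d$ which is bi-Lipschitz equivalent to $\Z\times\Lambda^d$. Both are fundamental groups of closed aspherical manifolds. For the product, $S=0$ on all components of infinite order. For the extension, $S^d\neq0$ on the component of $z$, because $e^d\cap\sigma_X=d!$ by \eqref{cap}.
\end{Rem}

\section{The trace formula for linear groups}

In this section $(C,z)$ is a central pair, $N=C/\gen z$, and $s$ and $\omega$ are as in \eqref{cocycle}. We first treat the essential case. Let $K$ be a field of characteristic zero, and let $\rho:C\to GL(V)$ be a representation of dimension $n$ over $K$ such that $\rho(z)$ is unipotent and different from $1$. We write $e\in H^2(N,K)$ for the Euler class.

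\medskip
\emph{The first step.} The endomorphism $\nu=\rho(z)-1$ is nilpotent, nonzero, and commutes with $C$. As $\nu V\neq\nu^2V$, it is still nonzero on $V/\nu^2V$. Passing to this quotient, we may assume that $\nu^2=0$ and $\dim V\leq n$. Put
$$U=\nu V,\qquad Y=\ker\nu/U,\qquad u=\dim U,\qquad d=\dim Y.$$
Then $U$ and $Y$ are $N$-modules, and $\nu$ induces an isomorphism $V/\ker\nu\simeq U$. Hence $u\geq1$ and $d=\dim V-2u\leq n-2$.

Choose a decomposition of vector spaces $V=U\oplus Y\oplus U$ in which $\nu(v_1,v_2,v_3)=(v_3,0,0)$. For $a\in N$ we then have
$$\rho(s(a))=\begin{pmatrix}A(a)&P(a)&R(a)\\0&B(a)&Q(a)\\0&0&A(a)\end{pmatrix},$$
where $A$ and $B$ give the actions of $N$ on $U$ and $Y$. Since $\rho(z^m)=1+m\nu$, equation \eqref{cocycle} gives
\begin{align*}
P(ab)&=A(a)P(b)+P(a)B(b),\\
Q(ab)&=B(a)Q(b)+Q(a)A(b),\\
R(ab)+\omega(a,b)A(ab)&=A(a)R(b)+P(a)Q(b)+R(a)A(b).
\end{align*}
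Put $\alpha(a)=P(a)B(a)^{-1}$, $\beta(a)=Q(a)A(a)^{-1}$ and $r(a)=R(a)A(a)^{-1}$. The first two equations say that $\alpha$ and $\beta$ are $1$-cocycles of $N$ with values in $\Hom(Y,U)$ and $\Hom(U,Y)$. The third one, multiplied on the right by $A(ab)^{-1}$, becomes
$$\omega(a,b)\,1_U=\alpha(a)\circ(a\cdot\beta(b))+\bigl(a\cdot r(b)-r(ab)+r(a)\bigr).$$
The last term is a coboundary. Therefore, for the cup product defined by composition of linear maps,
\begin{equation}\label{ab}
[\alpha]\cup[\beta]=e\cdot1_U\qquad\text{in }H^2(N,\End U).
\end{equation}

\medskip
\emph{The second step.} Put $M=\Hom(Y,U)\oplus\Hom(U,Y)$ and $\gamma=[(\alpha,\beta)]\in H^1(N,M)$. An $N$-invariant $j$-linear form $f$ on $M$ is a module homomorphism $M^{\otimes j}\to K$, so it determines a class
$$\varphi(f)=f_*(\gamma^{\cup j})\in H^j(N,K).$$
By naturality and associativity of the cup product, $\varphi$ is an algebra homomorphism on the invariants $T(M^*)^N$ of the tensor algebra.

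By graded commutativity (\cite[Chapter V, Section 3]{Bro}), a permutation of the tensor factors acts on $\gamma^{\cup j}\in H^j(N,M^{\otimes j})$ by its sign. Hence $\varphi(f)=\varphi(\mathrm{Alt}f)$, where $\mathrm{Alt}$ is the antisymmetrizing projection. In characteristic zero, the kernel of $\mathrm{Alt}$ is the kernel of the map from $T(M^*)$ to the exterior algebra $\bigwedge M^*$, and $\mathrm{Alt}$ provides an equivariant linear section of this map. It follows that $\varphi$ induces an algebra homomorphism
$$\Phi:\bigl(\textstyle\bigwedge M^*\bigr)^N\longrightarrow H^*(N,K).$$

Let $\xi$ and $\eta$ be the projections of $M$ onto its two summands. After a choice of bases of $U$ and $Y$, they are matrices of sizes $u\times d$ and $d\times u$ with entries in $M^*\subset\bigwedge M^*$. For $j\geq1$, the element $\tr((\xi\eta)^j)\in\bigwedge^{2j}M^*$ is the image of the invariant multilinear form
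$$(m_1,\dots,m_{2j})\longmapsto\tr\bigl(\xi(m_1)\eta(m_2)\cdots\xi(m_{2j-1})\eta(m_{2j})\bigr).$$
So \eqref{ab} gives the trace formula
\begin{equation}\label{trace}
\Phi\bigl(\tr((\xi\eta)^j)\bigr)=\tr_*\bigl(([\alpha]\cup[\beta])^j\bigr)=u\,e^j.
\end{equation}

\medskip
\emph{The third step.} Consider the product in the other order. It is a $d\times d$ matrix $\eta\xi$ over the commutative $K$-algebra $\bigwedge^{\rm even}M^*$. Put $p_j=\tr((\eta\xi)^j)$. Moving one odd factor past $2j-1$ odd factors, we find
$$p_j=-\tr((\xi\eta)^j).$$
Thus $p_j$ is invariant, and $\Phi(p_j)=-u\,e^j$ by \eqref{trace}. By Newton's identities, the formal power series
$$\exp\Bigl(-\sum_{j\geq1}p_j\frac{t^j}{j}\Bigr)=\det(1-t\,\eta\xi)$$
is a polynomial in $t$ of degree at most $d$. Applying $\Phi$ to its coefficients, we see that the same is true of
$$\exp\Bigl(u\sum_{j\geq1}e^j\frac{t^j}{j}\Bigr)=(1-et)^{-u}=\sum_{j\geq0}\binom{u+j-1}{j}e^jt^j.$$
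As $u\geq1$, all these binomial coefficients are nonzero. Hence $e^{d+1}=0$, and in particular $e^{n-1}=0$.

\medskip
The general case reduces to the one just treated.

\begin{Prop}\label{pair}
Let $(C,z)$ be a central pair, $K$ any field and $n\geq2$. Suppose that there is a representation $\rho:C\to GL_n(K)$ such that $\rho(z)$ has infinite order. Then $e(C,z)^{n-1}=0$ in $H^*(C/\gen z,k)$. If $K$ has positive characteristic, then $e(C,z)=0$.
\end{Prop}

\begin{proof}
We may assume that $K$ is algebraically closed. The generalized eigenspaces of $\rho(z)$ are $C$-invariant. If some eigenvalue is not a root of unity, then the determinant on its generalized eigenspace is a homomorphism $C\to K^\times$ which maps $z$ to an element of infinite order. In that case $e(C,z)=0$ by Lemma \ref{character}.

Otherwise $\rho(z^m)$ is unipotent for some $m\geq1$. It has infinite order, so $K$ has characteristic zero. The three steps above apply to $(C,z^m)$ and give $e(C,z^m)^{n-1}=0$ with coefficients in $K$, hence with coefficients in $k$. We conclude by Lemma \ref{power}.
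\end{proof}

\begin{Thm}\label{linear}
Let $K$ be any field, $n\geq2$, and $G$ any subgroup of $GL_n(K)$. Then $S^{n-1}=0$ on $HC_*(kG)_g$ for every $g\in G$ of infinite order. In particular, $G$ has property {\rm(B)}. The exponent $n-1$ is optimal, already for subgroups of $GL_n(\Z)$. If $K$ has positive characteristic, it can be replaced by $1$.
\end{Thm}

\begin{proof}
Everything except optimality follows from Proposition \ref{pair}, applied to the pair $(C_G(g),g)$.

Let $G\leq GL_n(\Z)$ be the Heisenberg group, consisting of the upper unitriangular matrices whose nonzero off-diagonal entries lie in the first row or the last column. Let $g$ be the elementary matrix with entry $1$ in position $(1,n)$. Then $g$ is central and $N_g=\Z^{2(n-2)}$. We have $e_g=\sum_{i=1}^{n-2}a_i\cup b_i$, where the classes $a_i,b_i$ given by the remaining entries form a basis of $H^1(N_g,k)$. Hence $e_g^{n-2}\neq0$, and $S^{n-2}$ is nonzero on $H_{2(n-2)}(N_g,k)$.
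\end{proof}

Since the bound does not depend on $g$, it determines the periodic cyclic homology completely.

\begin{Cor}\label{hp}
Let $R$ be a commutative Noetherian ring and $G$ a subgroup of $GL_n(R)$. Then $G$ has property {\rm(B)}, and for $*\in\{0,1\}$,
$$HP_*(kG)\simeq\prod_{i\geq0}\ \bigoplus_{g}H_{*+2i}(C_G(g),k),$$
where $g$ runs over representatives of the conjugacy classes of elements of finite order.
\end{Cor}

\begin{proof}
We may assume that $n\geq2$ and $R\neq0$. By primary decomposition of the zero ideal, $R$ embeds in a finite product of Artinian local rings $R_i$. Let $K_i$ be their residue fields, and let $\ell$ be the maximum of their lengths. An element $g\in G$ of infinite order has infinite order in some $GL_n(R_i)$.

If $K_i$ has positive characteristic, then the kernel of $GL_n(R_i)\to GL_n(K_i)$ has finite exponent. So $g$ has infinite order in $GL_n(K_i)$. If $K_i$ has characteristic zero, then $R_i$ is a $K_i$-algebra of dimension at most $\ell$, by Cohen's structure theorem. So $GL_n(R_i)$ embeds in $GL_{n\ell}(K_i)$. In both cases Proposition \ref{pair} gives $e_g^{n\ell-1}=0$.

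Now split the cyclic complex into two summands, one for the classes of finite order and one for those of infinite order. For each summand there is an exact sequence (\cite[Section 5.1]{Lod})
$$0\longrightarrow{\varprojlim_j}^{1}HC_{*+1+2j}\longrightarrow HP_*\longrightarrow\varprojlim_jHC_{*+2j}\longrightarrow0.$$
On the second summand $S$ is nilpotent, so both outer terms vanish. On the first summand $S$ is surjective, so the left term vanishes, and the right term is the stated product.
\end{proof}

\section{Houghton's groups}

Engel and Marcinkowski obtained finite presentability and finite decomposition complexity in two different counterexamples (\cite[Section 5]{EM}). Theorem \ref{fail} gives groups which have both properties, and which are moreover elementary amenable.

Fix $m\geq2$ and let $X=\{1,\dots,m+1\}\times\mathbb N$. Houghton's group $H_{m+1}$ consists of the permutations of $X$ which, outside a finite set, act as a translation on each of the $m+1$ rays. The finitary permutations form a locally finite normal subgroup with quotient $\Z^m$. Brown proved that $H_{m+1}$ is of type $F_m$ (\cite{Bro87}).

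We take $\Lambda=\Z^2$ and $c((a,b),(a',b'))=ab'$. The class of this normalized cocycle generates $H^2(\Z^2,k)$. Put
$$E_m=E(\Z^2,c,H_{m+1},X).$$

\begin{Thm}\label{amenable}
The group $E_m$ is elementary amenable and of type $F_m$, and it does not have property {\rm(B)}.
\end{Thm}

\begin{proof}
The group $E_m$ is an extension of $H_{m+1}$ with nilpotent kernel $\widetilde L$, so it is elementary amenable.

Since $H_{m+1}$ contains all finitary permutations, it has finitely many orbits on $X^i$ for each $i$. The pointwise stabilizer of a finite subset of $X$ is again isomorphic to $H_{m+1}$, as one sees by renumbering the remaining points of each ray in increasing order. By Theorem \ref{bck}, the group $\Z^2\wr_XH_{m+1}$ is of type $F_m$. Hence so is its central extension $E_m$. The last assertion is Theorem \ref{fail}.
\end{proof}

\begin{Rem}
$(a)$ Countable elementary amenable groups have finite decomposition complexity (\cite{GTY}). Thus $E_2$ is a finitely presented counterexample with this property.

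\medskip
$(b)$ In Theorem \ref{amenable}, type $F_m$ cannot be replaced by type $F_\infty$. By Kropholler's theorem (\cite{Kro}), an elementary amenable group of type $F_\infty$ has finite rational cohomological dimension. Elementary amenable groups of finite rational homological dimension have property (B) by \cite{Eck} and \cite{CP}; see \cite[Section 3.1]{EM}.
\end{Rem}

\end{document}
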